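\documentclass[11pt]{article}

\title{\sc Non-amenability gives representations of Fourier algebras
that are not completely bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{sectsty}
\allsectionsfont{\sc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{fact}{Fact}
\newtheorem*{qustar}{Question}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem*{remstar}{Remark}

\newcommand{\FA}{\operatorname{A}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Bdd}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\cbnorm}[1]{\norm{#1}_{\rm cb}}
\newcommand{\Anorm}[1]{\norm{#1}_{\rm A}}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
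\newcommand{\ip}[2]{(#1\mid#2)}

\begin{document}
\maketitle

\begin{abstract}
Choi and Samei proved that if a locally compact group $G$ has a closed,
discrete, nonabelian free subgroup, then some bounded Hilbert space
representation of $\FA(G)$ fails to be completely bounded. We give a short
proof, based on the inequality $\Anorm{f\bar f}\le\Anorm{f}^2$, which needs no
lacunary sets, restriction theorem or similarity theorem. It applies to every
non-amenable group and gives representations of norm arbitrarily close to~$1$.
We also give a direct proof of their finiteness result for restriction
algebras, and show that such representations exist for some amenable groups.

\bigskip\noindent{2020 MSC: 43A30 (primary); 43A07, 46L07 (secondary)}
\end{abstract}

\section{Bounded representations of the Fourier algebra}\label{s:main}

Let $G$ be a locally compact group and $\lm$ its left regular representation.
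The coefficient functions $s\mapsto\ip{\lm(s)\xi}{\eta}$, for
$\xi,\eta\in L^2(G)$, make up P.~Eymard's Fourier algebra $\FA(G)$~\cite{Eym}.
This is a Banach algebra under pointwise product, with spectrum $G$, and
$\norm{f}_\infty\le\Anorm{f}=\Anorm{\bar f}$ for all $f\in\FA(G)$. Its dual is
the group von Neumann algebra $\VN(G)$, with $\pair{\lm(s)}{f}=f(s)$. The
operator space structure of $\FA(G)$ is the one that makes this duality
completely isometric \cite[\S3.2]{ER}. In other words, for each finite
rectangular matrix $[T_{ij}]$ over $\VN(G)$,
\begin{equation}\label{eq:dual}
\cbnorm{\,f\mapsto[\pair{T_{ij}}{f}]\,}=\norm{[T_{ij}]}.
\end{equation}

A $*$-representation of $\FA(G)$ is a homomorphism
$\sigma:\FA(G)\to\Bdd(\cH)$ such that $\sigma(\bar f)=\sigma(f)^*$.
M.~Brannan and E.~Samei \cite{BS} showed that, for SIN groups, all completely
bounded representations of $\FA(G)$ are similar to $*$-representations; see
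\cite{BDS,LSS} for wider classes of groups. One would like to know whether the
operator space hypothesis in such results is redundant.

\begin{qustar}
Must a bounded homomorphism $\FA(G)\to\Bdd(\cH)$ be completely bounded?
\end{qustar}

Y.~Choi and E.~Samei \cite[Theorem~1]{CS} found counterexamples for all groups
with a closed, discrete, nonabelian free subgroup. Our aim is to give a simpler
proof of their theorem. The argument uses nothing about such groups except that
they are non-amenable, meaning that $L^\infty(G)$ has no left invariant mean, so
we state the result in that generality.

\begin{thm}\label{t:main}
Let $G$ be a non-amenable locally compact group; for instance, $G$ may be any
locally compact group with a closed, discrete, nonabelian free subgroup. For
each $\eps>0$ there are a Hilbert space $\cH$ and a homomorphism
$\phi:\FA(G)\to\Bdd(\cH)$, with $\norm{\phi}\le1+\eps$, which is neither
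completely bounded nor similar to a $*$-representation.
\end{thm}

Non-amenability enters through the easy direction of the classical criterion of
H.~Kesten and M.~M.~Day. Its proof takes a few lines, and is recalled in the
appendix along with the reason that a discrete free subgroup rules out an
invariant mean.

\begin{fact}[\cite{Kes,Day}]
If $G$ is non-amenable, then $\norm{\sum_{s\in S}\lm(s)}<\abs{S}$ for some
finite set $S\subseteq G$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take such an $S$, put $T=\sum_{s\in S}\lm(s)$, and choose $r$ with
$\norm{T}<r<\abs{S}$. Fix $n\ge1$. Expanding the $n$th power of $T$ gives
$T^n=\lm(x_1)+\dots+\lm(x_N)$, where $N=\abs{S}^n$ and the $x_i\in G$ need not
be distinct. For $f\in\FA(G)$, let $v(f)$ be the column with entries
$f(x_1),\dots,f(x_N)$, and $D(f)$ the diagonal matrix with the same entries. Then
\begin{equation}\label{eq:key}
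\norm{v(f)}^2=\sum_{i=1}^N\abs{f(x_i)}^2=\pair{T^n}{f\bar f}
\le r^n\Anorm{f}^2 ,
\end{equation}
whereas \eqref{eq:dual}, applied to the column with entries $\lm(x_i)$, gives
\begin{equation}\label{eq:column}
\cbnorm{v}^2=\Bigl\Vert\sum_{i=1}^N\lm(x_i)^*\lm(x_i)\Bigr\Vert=\abs{S}^n .
\end{equation}
Since $D(f)D(g)=D(fg)$ and $D(f)v(g)=v(fg)$, the formula
\[
\phi_n(f)=\begin{pmatrix}D(f)&\eps r^{-n/2}\,v(f)\\0&0\end{pmatrix}
\]
defines a homomorphism $\FA(G)\to M_{N+1}(\mathbb C)$. By \eqref{eq:key} and
\eqref{eq:column} respectively,
\[
\norm{\phi_n}\le1+\eps
\qquad\text{and}\qquad
\cbnorm{\phi_n}\ge\eps\,(\abs{S}/r)^{n/2}\longrightarrow\infty .
\]
Hence $\phi=\bigoplus_{n\ge1}\phi_n$ has norm at most $1+\eps$ and is not
completely bounded.

The last assertion follows in the usual way. If $\sigma$ is a
$*$-representation, then $\norm{\sigma(f)}^2$ is the spectral radius of
$\sigma(f\bar f)$, which is at most $\norm{f}_\infty^2$. So $\sigma$ is the
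completely contractive inclusion $\FA(G)\to C_0(G)$ followed by a
$*$-homomorphism, and any representation similar to $\sigma$ is completely
bounded.
\end{proof}

\begin{remstar}
Question~1 of \cite{CS} asks whether, for discrete groups, representations of
norm sufficiently close to $1$ have to be completely bounded.
Theorem~\ref{t:main} shows that they do not.
\end{remstar}

\section{When is a restriction algebra an operator algebra?}\label{s:restr}

The identity \eqref{eq:dual} also gives a quick route to the finiteness results
of \cite[\S2]{CS}. For a closed set $E\subseteq G$, let $\FA_G(E)$ be the
quotient of $\FA(G)$ by the ideal of functions vanishing on $E$, with the
quotient operator space structure. We say that it is \emph{cb-isomorphic to an
operator algebra} if there is an algebra isomorphism $\theta$ from $\FA_G(E)$
onto a closed subalgebra of some $\Bdd(\cH)$, with $\theta$ and $\theta^{-1}$
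completely bounded.

\begin{thm}\label{t:restr}
Let $E$ be a closed subset of a locally compact group $G$, covered by finitely
many left cosets of abelian subgroups. If $\FA_G(E)$ is cb-isomorphic to an
operator algebra, then $E$ is finite.
\end{thm}

The converse is clear. Choi and Samei proved the theorem when $G$ is virtually
abelian, and also when $E$ is a cb-Helson set, that is, when the natural map
$\FA_G(E)\to C_0(E)$ is a cb-isomorphism. The covering hypothesis cannot be
dropped, since Choi \cite{Choi} later constructed infinite cb-Helson sets.

\begin{proof}
Let $\theta$ be as above, put $K=\cbnorm{\theta}^2\cbnorm{\theta^{-1}}$, and let
$q:\FA(G)\to\FA_G(E)$ be the quotient map. Suppose that $x_i=yh_i$
$(1\le i\le n)$ are distinct points of $E$, where the $h_i$ commute. It is enough
to show that $n\le2K^2$.

Let $\xi\in L^2(G)$ be a unit vector, supported so close to the identity that
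$(\lm(x_i)\xi)_i$ and $(\lm(x_i^{-1})\xi)_i$ are both orthonormal families. Put
\[
a_i(s)=\ip{\lm(s)\lm(x_i^{-1})\xi}{\xi},\qquad
b_i(s)=\ip{\lm(s)\xi}{\lm(x_i)\xi},
\]
so that $a_i(x_j)=b_i(x_j)=\delta_{ij}$. As matrix-valued maps on $\VN(G)$, the
row $(a_i)$ and the column $(b_i)$ each have the form $X\mapsto V^*XW$ with $V$
and $W$ isometries. So, as matrices over $\FA(G)$, they have norm at most~$1$.

Let $u_1,\dots,u_n$ be anticommuting, real, symmetric, unitary matrices, for
example
$u_i=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)^{\otimes(i-1)}
\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)
\otimes I_2^{\otimes(n-i)}$, and put $\Phi=\sum_iu_i\otimes q(a_ib_i)$. The
operator
\[
(\id\otimes\theta)(\Phi)
=\sum_i\bigl(I\otimes\theta q(a_i)\bigr)(u_i\otimes I)
\bigl(I\otimes\theta q(b_i)\bigr)
\]
is the product of a row, a diagonal unitary and a column. Its norm is therefore
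at most $\cbnorm{\theta}^2$, and so $\norm{\Phi}\le K$.

Define $\psi$ on $\FA_G(E)$ by $\psi(q(f))=\sum_jf(x_j)u_j$. By \eqref{eq:dual},
after cancelling the unitary $\lm(y)$, we have $\cbnorm{\psi}=\norm{Y}$ where
$Y=\sum_ju_j\otimes\lm(h_j)$. As the $h_j$ commute,
\[
Y^*Y+YY^*=\sum_{i,j}(u_iu_j+u_ju_i)\otimes\lm(h_i^{-1}h_j)=2nI ,
\]
whence $\cbnorm{\psi}\le\sqrt{2n}$. Finally,
$(\id\otimes\psi)(\Phi)=\sum_iu_i\otimes u_i$ has norm $n$, because each
$u_i\otimes u_i$ fixes $\sum_ke_k\otimes e_k$, where $(e_k)$ is the standard
basis. Thus $n\le K\sqrt{2n}$.
\end{proof}

\section{Further remarks}

\subsection{Relation to earlier arguments}

The first proof of \cite[Theorem~1]{CS} has four ingredients: Leinert's
inequality for free groups; an embedding of the algebra $\ell_2$ in $\Bdd(\cH)$,
due to Davie; the similarity theorem of \cite{BS}; and Herz's restriction
theorem. The proof in the appendix of \cite{CS} replaces the first three by
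operator space theorems of Haagerup--Pisier and Blecher--Le~Merdy. Brannan, Daws
and Samei \cite{BDS} adapted the construction to free products of compact
quantum groups, using noncommutative Khintchine inequalities.

In each of these arguments, boundedness of the representation comes from an
inequality for free families. The point of Section~\ref{s:main} is that no such
inequality is needed. We do not have to produce $\ell_2$ as a quotient of
$\FA(G)$: it suffices that $\cbnorm{v}/\norm{v}$ be unbounded, and this follows
from submultiplicativity of the norms of $\FA(G)$ and $\VN(G)$. As we work in $G$
throughout, there is also nothing to lift from a subgroup.

Several of the devices we use are borrowed. The triangular matrix $\phi_n(f)$ is
the explicit embedding of $\ell_2$ from \cite[\S3.1]{CS}, with its last column
rescaled. Treating completely bounded maps on $\FA(G)$ as matrices over $\VN(G)$
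is standard, and is basic to \cite{BS,BDS}. That non-amenability forces the
functions in $\FA(G)$ to decay goes back at least to C.~Nebbia \cite{Neb}, and
\eqref{eq:key} is an elementary instance of this principle. In
Section~\ref{s:restr}, the row--column factorization is a finite analogue of the
use of the Haagerup tensor square of $\FA(G)$ by H.~H.~Lee, E.~Samei and
N.~Spronk \cite{LSS}, while anticommuting matrices are the usual means of proving
the estimate of Paulsen that is quoted in~\cite[\S2]{CS}.

\subsection{Amenable examples}

Question~2 of \cite{CS}, which is raised again in \cite{LSS}, asks whether
complete boundedness is automatic for amenable groups, or at least for discrete
ones. A variant of our construction shows that it is not. We replace
\eqref{eq:key} by a variance estimate of the kind familiar from quasirandom
groups \cite{Gow}, and use the standard passage from derivations to triangular
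representations (see~\cite{Pis}).

\begin{thm}\label{t:amen}
Let $G$ be a locally compact group. Suppose that for each integer $d\ge1$ it has
a finite subgroup $\Gamma\ne\{e\}$ whose nontrivial irreducible representations
all have dimension at least $d$. Then the conclusion of Theorem~\ref{t:main}
holds for~$G$.
\end{thm}

\begin{proof}
Fix $d$ and $\Gamma$, and give $\Gamma$ its uniform probability measure. For
$f\in\FA(G)$, let $f^\circ$ be $f\vert_\Gamma$ minus its mean over $\Gamma$.
Write $f=\ip{\lm(\cdot)\xi}{\eta}$ with $\norm{\xi}\norm{\eta}=\Anorm{f}$.
Decompose $L^2(G)$ into orthogonal irreducible subspaces for $\lm(\Gamma)$, and
let $\xi_j,\eta_j$ be the components of $\xi,\eta$. The trivial summands
contribute constants to $f\vert_\Gamma$. By Schur orthogonality, each remaining
summand contributes a function with mean zero and $L^2$-norm at most
$d^{-1/2}\norm{\xi_j}\norm{\eta_j}$. Summing, and using the Cauchy--Schwarz
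inequality, we get
\begin{equation}\label{eq:var}
\norm{f^\circ}_{L^2(\Gamma)}\le d^{-1/2}\Anorm{f}.
\end{equation}

On $L^2(\Gamma)$, let $D(f)$ be multiplication by $f$ and let $P$ be the
orthogonal projection onto the constants. The map
$\Delta(f)=D(f)P-PD(f)$ satisfies $\Delta(fg)=D(f)\Delta(g)+\Delta(f)D(g)$, so
\[
\phi_d(f)=\begin{pmatrix}D(f)&\frac12\eps\sqrt d\,\Delta(f)\\0&D(f)\end{pmatrix}
\]
defines a homomorphism. We have $\Delta(f)=D(f^\circ)P-PD(f^\circ)$, and both
terms have norm $\norm{f^\circ}_{L^2(\Gamma)}$. Hence
$\norm{\phi_d}\le1+\eps$, by~\eqref{eq:var}.

Now put $Q=\abs{\Gamma}^{-1}\sum_{s\in\Gamma}\lm(s)$. This is a projection
different from $I$, and $\lm(s)-Q=\lm(s)(I-Q)$ for $s\in\Gamma$. In the natural
orthonormal basis of $L^2(\Gamma)$, the vector $\Delta(f)1=f^\circ$ has
coordinates $\abs{\Gamma}^{-1/2}\pair{\lm(s)-Q}{f}$. So \eqref{eq:dual} gives
\[
\cbnorm{\Delta}^2\ge
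\Bigl\Vert\frac1{\abs{\Gamma}}\sum_{s\in\Gamma}(\lm(s)-Q)^*(\lm(s)-Q)\Bigr\Vert
=\norm{I-Q}=1 .
\]
Thus $\cbnorm{\phi_d}\ge\frac12\eps\sqrt d$, and we finish as before with
$\phi=\bigoplus_d\phi_d$.
\end{proof}

For $d\ge2$ the alternating group $\Alt(3d)$ can serve as $\Gamma$. Indeed, it
is simple, so its nontrivial irreducible representations are faithful; and it
contains $(\mathbb Z/3\mathbb Z)^d$, whose faithful representations have
dimension at least $d$, as one sees by diagonalizing. Theorem~\ref{t:amen}
therefore applies to the discrete amenable group of finitely supported
permutations of $\mathbb N$, and to the compact group $\prod_{d\ge2}\Alt(3d)$.

\subsection{Open questions}

For virtually abelian $G$, every bounded representation of $\FA(G)$ is
completely bounded (see the introduction to \cite{LSS}). Theorems~\ref{t:main}
and~\ref{t:amen} show that amenability is necessary for this property, but not
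sufficient.

\begin{qu}
For which amenable groups $G$ is every bounded homomorphism
$\FA(G)\to\Bdd(\cH)$ completely bounded?
\end{qu}

Neither of our constructions covers the following test case.

\begin{qu}
Is ${\rm SU}(2)$ such a group?
\end{qu}

\appendix

\section*{Appendix: two classical facts about amenability}

Both arguments below are textbook material. We include them so that the proof of
Theorem~\ref{t:main} can be traced back to the definition of amenability.

\paragraph{\it The criterion of Kesten and Day.}
Suppose that $\norm{\sum_{s\in S}\lm(s)}=\abs{S}$ for every finite
$S\subseteq G$. For unit vectors $\xi\in L^2(G)$,
\[
\sum_{s,t\in S}\norm{\lm(s)\xi-\lm(t)\xi}^2
=2\abs{S}^2-2\Bigl\Vert\sum_{s\in S}\lm(s)\xi\Bigr\Vert^2 ,
\]
and the right-hand side can be made arbitrarily small. Letting $S$ run over the
finite sets containing $e$, we obtain a net of unit vectors with
$\norm{\lm(s)\xi_\alpha-\xi_\alpha}\to0$ for each $s\in G$. Any weak$^*$ cluster
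point of the states $h\mapsto\int_Gh\abs{\xi_\alpha}^2$ is then a left invariant
mean on $L^\infty(G)$.\hfill$\Box$

\paragraph{\it A discrete nonabelian free subgroup rules out an invariant mean.}
We may assume that the subgroup $F$ is free on two generators $a,b$. Choose a
relatively compact open neighbourhood $U$ of $e$ with $UU^{-1}\cap F=\{e\}$. The
subgroup $G_0$ generated by $F$ and $U$ is open and $\sigma$-compact, so
$G_0=\bigcup_{k\ge1}Ug_k$ for some $g_k\in G_0$. Let $R$ be a set of
representatives for the cosets $G_0x$. The open sets $V_k=Ug_kR$ cover $G$, and
each meets every coset $Fx$ at most once. Hence the Borel set
$B=\bigcup_k\bigl(V_k\setminus\bigcup_{j<k}FV_j\bigr)$ meets every such coset
exactly once.

Let $W\subset F$ consist of the reduced words that begin with $a$ or $a^{-1}$,
and put $X=WB$. Then $X\cup aX=G$, while $X$, $bX$ and $b^2X$ are pairwise
disjoint. A left invariant mean would give $X$ mass at least $1/2$ and at most
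$1/3$, which is impossible.\hfill$\Box$

\end{document}
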